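\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{ithm}{Theorem}
\newtheorem{iquest}[ithm]{Question}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\amcat}{\operatorname{cat}_{\mathrm{Am}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Small amenable category and maps of non-zero degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise amenable category at most~$2$ by the vanishing of a cohomology class, for finitely presented groups that are linear in characteristic~$0$ or whose finitely generated amenable subgroups are virtually polycyclic. For manifolds with these fundamental groups, this answers a question of Capovilla, L\"oh, and Moraschini on degree-one maps. We also show that being a graph of virtually polycyclic groups passes to the target of every map of non-zero degree.
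\end{abstract}

\maketitle

\section{Introduction}

The amenable category~$\amcat X$ of a space~$X$ is the least number of open sets that cover~$X$ and whose components have amenable image in~$\pi_1(X)$. It equals~$1$ exactly if $\pi_1(X)$ is amenable. In this article, we study the next value and its behaviour under maps between manifolds.

All manifolds are oriented, closed, and connected. We write $M\geq N$ if $\dim M=\dim N$ and there is a map~$M\to N$ of non-zero degree. A group is a \emph{graph of amenable groups} if it acts on a tree with amenable vertex stabilisers, and similarly for other classes of groups. Actions on trees are without inversions.

Dranishnikov and Rudyak showed that freeness of the fundamental group passes to the target of a degree-one map~\cite[Theorem~5.2]{DR}. Our leading question is the amenable analogue, posed by Capovilla, L\"oh, and Moraschini.

\begin{iquest}[{\cite[Question~5.6]{CLM}}]\label{q}
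Let $M\to N$ have degree one and let $\pi_1(M)$ be a graph of amenable groups. Is $\pi_1(N)$ a graph of amenable groups?
\end{iquest}

\subsection{Small amenable category and the fundamental group}

The starting point is the following result~\cite[Theorem~3]{CLM}. A connected CW-complex or manifold has $\amcat\leq2$ if and only if its fundamental group is a graph of amenable groups. Moreover, in each dimension~$n\geq4$, every finitely presented group is realised by a manifold with $\amcat\leq3$.

We strengthen this characterisation. Call a group \emph{tame} if it is linear over a field of characteristic~$0$, or if all its finitely generated amenable subgroups are virtually polycyclic. Hyperbolic groups, CAT(0) groups, and mapping class groups are tame. For a non-empty $\Gamma$-set~$\Delta$, let $\omega_\Delta$ be the rational Berstein class (Section~\ref{sec:berstein}).

\begin{ithm}[small values of $\amcat$]\label{thm:small}
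For a finitely presented tame non-amenable group~$\Gamma$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\Gamma$ is a graph of amenable groups.
\item[(b)] All connected CW-complexes with fundamental group~$\Gamma$ have amenable category~$2$.
\item[(c)] There are manifolds $M\geq N$ with $\pi_1(N)\cong\Gamma$ and $\amcat M\leq2$.
\item[(d)] $\omega_\Delta^2=0$ for some $\Gamma$-set~$\Delta$ with amenable stabilisers.
\item[(e)] Some finite index subgroup of~$\Gamma$ is a graph of amenable groups.
\end{enumerate}
\end{ithm}

The new part is that each of (c), (d), and~(e) implies~(a).

\subsection{The monotonicity problem}

The first item below needs no hypothesis on the target.

\begin{ithm}\label{thm:dom}
Let $M\geq N$.
\begin{enumerate}
\item If $\pi_1(M)$ is a graph of virtually polycyclic groups, then so is~$\pi_1(N)$.
\item If $\pi_1(M)$ is a graph of amenable groups and $\pi_1(N)$ is tame, then $\pi_1(N)$ is a graph of amenable groups.
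\end{enumerate}
\end{ithm}

\begin{ithm}\label{thm:mono}
For every finitely presented tame group~$\Gamma$ and every~$n\geq4$, there is an $n$-manifold~$N$ with $\pi_1(N)\cong\Gamma$ such that all~$M$ satisfy
\[ M\geq N\Longrightarrow \amcat M\geq\amcat N. \]
In fact, this holds for every~$N$ with tame fundamental group and $\amcat N\leq3$.
\end{ithm}

The existence statement was known for degree-one maps, groups of hyperbolic $k$-manifolds with $k\in\{2,3\}$, and $n\geq2k$~\cite[Theorem~4]{CLM}; the targets constructed there have amenable category~$k+1$. Monotonicity has also been treated for $3$-manifolds~\cite{CLM} and for geometric $4$-manifolds and their connected sums~\cite{CCN}.

The closest result is due to Espinosa Baro and Mescher~\cite{EM}. They prove monotonicity under the assumption that a suitable power of the Berstein class is non-zero, and they verify this assumption, integrally, for targets of maximal category in dimension at least~$3$. Their obstruction theory does not apply to the square of this class, where one has to produce an action on a tree.

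\subsection{From cohomology to trees}

All three theorems rest on the following relative of Dunwoody's theorem on groups of cohomological dimension one~\cite{D79}.

\begin{ithm}\label{thm:tree}
Let $G$ be a finitely generated group and let $\Delta$ be a $G$-set with $\omega_\Delta^2=0$.
\begin{enumerate}
\item If the stabilisers of~$\Delta$ are virtually polycyclic, then $G$ is a graph of virtually polycyclic groups.
\item If $G$ is linear in characteristic~$0$ and the stabilisers are amenable, then $G$ is a graph of virtually solvable groups.
\end{enumerate}
\end{ithm}

\subsection{Larger classes of subgroups}

We do not settle Question~\ref{q} for arbitrary groups. However, the above results do not extend formally. Call a group \emph{$F_2$-free} if it has no non-abelian free subgroup.

\begin{ithm}\label{thm:limits}
\leavevmode
\begin{enumerate}
\item There is a finitely generated group that is not a graph of amenable groups, but acts on a set~$\Delta$ with abelian stabilisers and $\omega_\Delta^2=0$.
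\item For every $n\geq4$, there is a degree-one map $M\to N$ of $n$-manifolds such that $\pi_1(M)$ is a graph of $F_2$-free groups and $\pi_1(N)$ is not.
\end{enumerate}
\end{ithm}

The vertex groups of~$\pi_1(M)$ in~(2) are extensions of Thompson's group~$F$ with abelian kernel. Hence, a positive answer to Question~\ref{q} in full generality would reprove the non-amenability of~$F$, which was only recently established by OpenAI~\cite{KL}.

\subsection*{Organisation of this article}

Section~\ref{sec:berstein} translates $\omega_\Delta^2=0$ into the existence of a cocycle. In Section~\ref{sec:small}, we modify this cocycle until the relevant stabilisers have fixed points in the associated affine action. Section~\ref{sec:trees} turns such actions into trees. Theorems~\ref{thm:small}--\ref{thm:tree} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:limits} in Section~\ref{sec:examples}.

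\section{Berstein classes and flows}\label{sec:berstein}

We first reformulate the cohomological condition. For a $G$-set~$X$, let $\Q X$ be the permutation module of finitely supported functions. A \emph{cocycle} is a map $c\colon G\to\Q X$ with $c(gh)=c(g)+gc(h)$.

\begin{defi}
Let $\Delta$ be a non-empty $G$-set, let $I$ be the kernel of the augmentation $\varepsilon\colon\Q\Delta\to\Q$, and let $\partial\colon\Q[\Delta^2]\to I$ be given by $\partial(x,y)=y-x$.

The \emph{Berstein class} $\omega_\Delta\in H^1(G;I)$ is represented by $g\mapsto g\varphi-\varphi$, for any $\varphi\in\Q\Delta$ with $\varepsilon(\varphi)=1$. Its cup square lies in $H^2(G;I\otimes I)$.

A \emph{flow} on~$\Delta$ consists of such a~$\varphi$ and a cocycle $c\colon G\to\Q[\Delta^2]$ with $\partial c(g)=g\varphi-\varphi$ for all~$g$.
\end{defi}

Flows can be pushed forward along $G$-maps.

\begin{lemma}\label{lem:flow}
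We have $\omega_\Delta^2=0$ if and only if $\Delta$ admits a flow.
\end{lemma}
\begin{proof}
Up to sign, multiplication by~$\omega_\Delta$ is the connecting map of
\[ 0\to I\otimes I\to\Q\Delta\otimes I\to I\to0. \]
So $\omega_\Delta^2=0$ if and only if $\omega_\Delta$ lifts to~$\Q\Delta\otimes I$. The inclusion $\Q\Delta\otimes I\subset\Q[\Delta^2]$ and the map $(x,y)\mapsto x\otimes(y-x)$ in the other direction commute with the projections to~$I$. Hence, it is equivalent that $\omega_\Delta$ lifts along~$\partial$. Finally, coboundaries in~$I$ can be absorbed into~$\varphi$.
\end{proof}

The following duality argument is standard~\cite{DR,EM}.

\begin{prop}\label{prop:degree}
Let $f\colon M\to N$ have non-zero degree and let $\pi_1(M)$ act on a tree~$T$. Then there is a $\pi_1(N)$-set~$\Delta$ with $\omega_\Delta^2=0$ whose stabilisers are conjugates of images of vertex stabilisers of~$T$.
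\end{prop}
\begin{proof}
Let $G=\pi_1(N)$ and $\Delta=G\times_{\pi_1(M)}T^0$. Orient $T$ invariantly and fix a vertex~$v$. The images in~$\Q[\Delta^2]$ of the geodesic chains from~$v$ to~$\gamma v$ form a flow for~$\pi_1(M)$. Thus, $\omega_\Delta^2$ pulls back to zero on~$M$. By Poincar\'e duality with local coefficients and the formula
\[ f_*(f^*u\cap[M])=\deg f\cdot u\cap[N], \]
it also pulls back to zero on~$N$. The claim follows because the map $H^2(G;I\otimes I)\to H^2(N;I\otimes I)$ is injective.
\end{proof}

\begin{lemma}\label{lem:fg}
If $G$ is finitely presented and $\Delta$ admits a flow, then so does a $G$-set whose stabilisers are finitely generated subgroups of stabilisers of~$\Delta$.
\end{lemma}
\begin{proof}
The set~$\Delta$ is a directed colimit of such $G$-sets. A flow is given by finitely many vectors, namely $\varphi$ and the values of~$c$ on the generators, subject to finitely many equations. So it lifts to some term of the system.
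\end{proof}

\section{Small subgroups and affine actions}\label{sec:small}

In this section and the next, $G$ is finitely generated and we are in one of two settings.
\begin{itemize}
\item[(P)] A subgroup is \emph{small} if it is virtually polycyclic. Its \emph{rank}~$\rk$ is the Hirsch length. Every subgroup is called \emph{closed}.
\item[(L)] We have $G\leq\GL_d(k)$, where $k$ is a finitely generated field of characteristic~$0$. A subgroup is \emph{small} if it is virtually solvable; by the Tits alternative~\cite{Tits}, this is equivalent to being $F_2$-free. Its \emph{rank} is the dimension of its Zariski closure. \emph{Closed} refers to the induced Zariski topology.
\end{itemize}
For $H\leq G$, an $H$-set~$X$ is \emph{admissible} if its stabilisers are small and closed in~$H$. In that case, for small $A\leq H$ and $x\in X$,
\begin{equation}\label{eq:rank}
Ax\text{ is finite}\iff\rk A_x=\rk A.
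\end{equation}

A cocycle $c\colon G\to\Q X$ defines an affine action $g*v=gv+c(g)$. If a subgroup preserves $Y\subset X$, then it acts affinely on~$\Q Y$ by projection. Fixed points and actions on~$\Q Y$ refer to this affine action, whereas \emph{invariant vectors} refer to the linear one. A subgroup is \emph{elliptic} if it has a fixed point in~$\Q X$; by taking barycentres, a finite orbit suffices. An element without a fixed point is \emph{hyperbolic}.

The goal of this section is the following.

\begin{prop}\label{prop:key}
Let $X$ be an admissible $G$-set and $c\colon G\to\Q X$ a cocycle.
\begin{enumerate}
\item A small subgroup without hyperbolic elements is elliptic.
\item If small subgroups $A$ and~$B$ share a hyperbolic element, then $\langle A,B\rangle$ is small. If moreover $B=gAg^{-1}$, then $\langle A,g\rangle$ is small.
\end{enumerate}
\end{prop}

\subsection{Supports}

For $t\in G$, consider the sums of~$c(t)$ over the $\langle t\rangle$-orbits in~$X$. Let $\supp(t)$ be the union of the finitely many orbits with non-zero sum, and let $\lambda(t)$ be the sum of the absolute values of these sums.

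These sums all vanish if and only if $c(t)\in(t-1)\Q X$. So $t$ is hyperbolic if and only if $\supp(t)\neq\emptyset$. The sums do not change if $c(t)$ is replaced by~$t*v-v$. Together with $c(t^n)=(1+\dots+t^{n-1})c(t)$, this gives
\[ \supp(gtg^{-1})=g\supp(t),\quad\lambda(gtg^{-1})=\lambda(t),\quad\supp(t^n)=\supp(t) \]
for $n\geq1$. In particular, $\Sigma(A)=\bigcup_{t\in A}\supp(t)$ is $A$-invariant and depends only on the commensurability class of~$A$.

\begin{rem}\label{rem:Z}
For hyperbolic~$t$, let $Z_t\leq G$ consist of the elements that preserve~$\supp(t)$ and commute with~$t$ on this set. The centraliser of a permutation with finitely many cycles is finitely generated and virtually abelian. Hence, $Z_t$ is small if $X$ is admissible.

If $g$ and~$t$ preserve a set $Y\supset\supp(t)$ and commute on~$\Q Y$, then $g\in Z_t$, by the first formula above.
\end{rem}

The next two lemmas hold for arbitrary groups with a cocycle in a permutation module. The second is a version of Houghton's description of ends of polycyclic pairs~\cite{Houghton,C13}.

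\begin{lemma}\label{lem:abelian}
Let $N$ act on~$\Q Y$ without a fixed point. Let $Z$ be a normal subgroup that acts on~$\Q Y$ through an abelian group. Suppose that each point of~$Y$ has an infinite orbit under one of $z_1,\dots,z_m\in Z$. Then some $\supp(z_j)$ meets~$Y$, and a finite index subgroup of~$N$ acts on one of its orbits in~$Y$ through a virtually cyclic abelian group.
\end{lemma}
\begin{proof}
Partition~$Y$ into $Z$-invariant sets~$Y_j$ on which $z_j$ has only infinite orbits. Then $z_j-1$ is injective on~$\Q Y_j$. Thus, for a $Z$-orbit $O\subset Y_j$, the group~$Z$ has a fixed point in~$\Q O$ if and only if $z_j$ has one, that is, if and only if $O$ misses~$\supp(z_j)$. If this held for all~$O$, then $Z$ would have a unique fixed point in~$\Q Y$, and $N$ would fix it.

So the $Z$-orbits~$O$ without a fixed point in~$\Q O$ form a finite non-empty $N$-invariant set. Let $O\subset Y_j$ be one of them. As $\supp(z_j)\cap Y$ is $Z$-invariant, $O$ is a finite union of $z_j$-orbits. The image~$\bar Z$ of~$Z$ in $\operatorname{Sym}(O)$ is abelian and transitive. Therefore, it is virtually cyclic and equal to its own centraliser. Since $\operatorname{Aut}(\bar Z)$ is finite, a finite index subgroup of~$N$ preserves~$O$ and acts on it through~$\bar Z$.
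\end{proof}

\begin{lemma}\label{lem:poly}
Let $A$ be virtually polycyclic. If $\Sigma(A)=\emptyset$, then $A$ is elliptic. In general, there is a finite index subgroup~$A_1$ with the following properties.
\begin{enumerate}
\item $\Sigma(A)$ is a finite union of $A_1$-orbits, on each of which $A_1$ acts through a trivial or infinite cyclic group.
\item $A_1$ acts on~$\Q\Sigma(A)$ through a free abelian group~$\bar A_1$, and $\lambda$ induces a norm on $\bar A_1\otimes\R$ whose unit ball is a polytope.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $O$ be an $A$-orbit and let $K$ be the kernel of the action on~$O$. Then $K$ acts on~$\Q O$ by translations. As $K$ is finitely generated, the translation vectors are supported on a finite $A$-invariant set. Thus:
\begin{equation}\label{eq:kernel}
\text{if $O$ is infinite, then $K$ acts trivially on~$\Q O$.}
\end{equation}

Since $A$ is finitely generated, $c|_A$ vanishes on all but finitely many orbits. Suppose that $A$ has no fixed point in~$\Q O$. If $O$ is finite, then $K$ contains a non-zero translation, so $O\subset\Sigma(A)$.

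If $O$ is infinite, then $A/K$ has a non-trivial free abelian normal subgroup. Its orbits in~$O$ all have the same size, which is infinite by faithfulness. Lemma~\ref{lem:abelian} applies and gives $O\subset\Sigma(A)$. Moreover, the normal core of the subgroup from that lemma acts on each of its orbits in~$O$ through an infinite virtually cyclic abelian group. This proves the first claim and, after passing to a further finite index subgroup,~(1).

For each $A_1$-orbit $O\subset\Sigma(A)$, define a homomorphism $\tau_O\colon A_1\to\Q$ by $\tau_O(t)=\sum_{x\in O}c(t)(x)$. If $O$ is a point, then $t$ translates~$\Q O$ by~$\tau_O(t)$. Otherwise, by~\eqref{eq:kernel} for~$A_1$, this group acts on~$\Q O$ through an infinite cyclic group~$\langle p\rangle$. We have $\tau_O(p)\neq0$ because $O\subset\Sigma(A_1)$. For $n\neq0$, the element~$p^n$ has $|n|$ orbits in~$O$, each with sum~$\pm\tau_O(p)$. Hence, the~$\tau_O$ embed~$\bar A_1$ into a rational vector space, and $\lambda=\sum_O|\tau_O|$ on~$A_1$.
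\end{proof}

\subsection{The polycyclic setting}

\begin{proof}[Proof of Proposition~\ref{prop:key} in setting~\textup{(P)}]
\emph{Ad~1.} This is part of Lemma~\ref{lem:poly}.

\emph{Ad~2.} For hyperbolic~$t$, let $\mathcal A_t$ be the set of small subgroups that contain a positive power of~$t$. Fix $x\in\supp(t)$. For $D\in\mathcal A_t$, let $D_1$ be as in Lemma~\ref{lem:poly}. That lemma and Remark~\ref{rem:Z} give
\[ \rk D\leq\rk G_x+1\qquad\text{and}\qquad D_1\leq Z_{t^n}\text{ whenever }t^n\in D_1,\ n\geq 1. \]
Choose $P_t\in\mathcal A_t$ of maximal rank. For suitable~$n$, both $D$ and~$P_t$ are virtually contained in $Z_{t^n}\in\mathcal A_t$. By maximality, $D$ is virtually contained in~$P_t$.

Consequently, $P_t$ is unique up to commensurability, and $P_s$ and~$P_t$ are commensurable whenever hyperbolic elements $s,t$ lie in a common small subgroup. Now let $t\in A\cap B$ be hyperbolic. Taking $s=h^{-1}th$, we see that all $h\in A\cup B$ commensurate~$P_t$. So does~$g$ if $B=gAg^{-1}$.

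It remains to show that a finitely generated group~$E$ that commensurates $P=P_t$ is small. The group~$E$ preserves~$\Sigma(P)$. Conjugation induces a linear action of~$E$ on $\bar P_1\otimes\R$. It preserves the norm~$\lambda$ and so has finite image. The kernel~$E_1$ is finitely generated. Therefore, on~$\Q\Sigma(P)$, it commutes with a finite index subgroup of~$\bar P_1$. Hence, $E_1\leq Z_{t^n}$ for some~$n$, and $E$ is small.
\end{proof}

\subsection{The linear setting}

We now work in setting~(L), with $X$ admissible. Let $H^\circ$ be the intersection of~$H$ with the identity component of its Zariski closure. We call $H$ \emph{connected} if $H=H^\circ$. We use the following standard facts.
\begin{itemize}
\item Finite index subgroups of a connected group are dense. In particular, its orbits in~$X$ are trivial or infinite.
\item Unipotent groups are connected and nilpotent.
\item If $R$ is a connected solvable normal subgroup of a connected group~$N$, then $[N,R]$ is unipotent.
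\item If $A$ is small, then $A^\circ$ is solvable, and the unipotent elements of~$A$ form a normal subgroup~$W_A$.
\end{itemize}

\begin{lemma}\label{lem:unip}
Let $N\leq G$ be connected and let $U\leq[N,N]$ be a unipotent normal subgroup of~$N$. Then $N$ has a fixed point in $\Q[X\setminus X^U]$. In particular, $\Sigma(N)\subset X^U$.
\end{lemma}
\begin{proof}
Let $U=U_1\geq U_2\geq\cdots$ be the lower central series. It suffices to treat each $Y=X^{U_{i+1}}\setminus X^{U_i}$.

All $U$-orbits in~$Y$ are infinite, so $\Q Y$ has no non-zero $U$-invariant vector. For $j>i$, the group~$U_j$ acts on~$\Q Y$ by translations. If $U_{j+1}$ acts trivially, then these translation vectors are $U$-invariant, hence zero. By descending induction, $U_{i+1}$ acts trivially on~$\Q Y$. So $U_i$ acts through an abelian group.

Choose $z_1,\dots,z_m\in U_i$ that generate a subgroup of maximal rank. By connectedness, this subgroup is dense in~$U_i$. So each $y\in Y$ is moved by some~$z_j$, and then has an infinite $z_j$-orbit. If $N$ had no fixed point in~$\Q Y$, then Lemma~\ref{lem:abelian} would give a finite index subgroup~$N_1$ and $y\in Y$ with $[N_1,N_1]\leq G_y$. As $N_1$ is dense and $G_y$ is closed, $U$ would fix~$y$, a contradiction.
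\end{proof}

\begin{lemma}\label{lem:normaliser}
If a small subgroup~$J$ contains a hyperbolic element, then its normaliser~$N_G(J)$ is small.
\end{lemma}
\begin{proof}
Let $N=N_G(J)^\circ$ and $U=[N,J^\circ]$, and let $t\in J^\circ$ be hyperbolic. The group~$U$ acts on~$\Q[X^U]$ by translations. This gives an $N$-equivariant homomorphism $\theta\colon U\to\Q[X^U]$. If $\theta=0$, then $N\leq Z_t$ by Lemma~\ref{lem:unip} and Remark~\ref{rem:Z}.

Suppose that $v=\theta(u)\neq0$ and that $N$ is not small. Choose $x$ with $v(x)\neq0$, and let $m=d^4+1$. The group~$N$ contains a free group of rank~$2m$, in which the stabiliser of~$x$ is cyclic. So it contains a free group $\Phi$ with basis $g_1,\dots,g_m$ and $\Phi_x=1$. Let
\[ a=\sum_{\pi\in S_m}\operatorname{sgn}(\pi)\,g_{\pi(1)}\cdots g_{\pi(m)}\in\Q\Phi\setminus\{0\}. \]
Under the conjugation action, $a$ annihilates~$M_d(k)$, because an alternating $m$-linear expression vanishes on the $d^4$-dimensional space $\operatorname{End}_k(M_d(k))$.

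By the Mal'cev correspondence, $\theta\circ\exp$ extends to an equivariant $\Q$-linear map on the $\Q$-span of $\log U\subset M_d(k)$. Hence, $av=0$. But $v$ has non-zero projection to $\Q[\Phi x]\cong\Q\Phi$, and $\Q\Phi$ has no zero divisors. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key} in setting~\textup{(L)}]
\emph{Ad~1.} We may assume that the small group~$A$ is connected. We first find a finitely generated dense subgroup. Choose a finitely generated $A_1\leq A$ of maximal rank, and let $S$ be the identity component of its Zariski closure. All larger finitely generated subgroups give the same~$S$. So $A$ normalises~$S$ and has dense torsion image in the $k$-points of~$\overline A/S$. Torsion in a linear group over~$k$ has bounded order. Thus, the connected group~$\overline A/S$ is trivial, and $A_1$ is dense.

Let $U=[A,A]$. By Lemma~\ref{lem:unip}, it suffices to find a fixed point in~$\Q[X^U]$. Non-zero translations are hyperbolic, so $U$ acts trivially on this space. By Lemma~\ref{lem:poly}, every finitely generated group~$A_2$ with $A_1\leq A_2\leq A$ has a non-empty fixed set there. By density, this set is an affine subspace with direction~$\Q[X^A]$. So it does not depend on~$A_2$ and is fixed by~$A$.

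\emph{Ad~2.} By the Tits alternative and Zorn's lemma, every small subgroup lies in a maximal one. By Lemma~\ref{lem:normaliser}, if $A$ is maximal small, then
\begin{equation}\label{eq:max}
A=N_G(J)\quad\text{for all $J\trianglelefteq A$ containing a hyperbolic element.}
\end{equation}
It therefore suffices to show that maximal small subgroups $A,B$ that share a hyperbolic element~$t$ coincide. The claim about~$g$ then follows from~\eqref{eq:max} with $J=A$.

First, let $t$ be unipotent. We claim that every unipotent group $W\ni t$ lies in~$Z_t$. Let $U=[W,W]$, and let $v\in\Q[X^U]$ be the translation vector of an element of~$U$. By nilpotency, each $w\in W$ satisfies $(w-1)^nv=0$ for some~$n$. The kernel and the image of~$w-1$ are orthogonal, so $wv=v$. Hence, $v$ is supported on~$X^W$. On this set, $c|_W$ is a homomorphism and so vanishes on~$U$. Thus $v=0$, and the claim follows from Lemma~\ref{lem:unip} and Remark~\ref{rem:Z}.

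So $W_A$ and~$W_B$ lie in the nilpotent group $W=W_{Z_t}$. By~\eqref{eq:max}, both are self-normalising in~$W$, hence equal to~$W$. Therefore, $A=N_G(W)=B$.

In general, we may assume that $t\in A^\circ\cap B^\circ$. Let $C\geq Z_t$ be maximal small. By symmetry, it suffices to show $A=C$. By Lemma~\ref{lem:unip}, the group $U=[A^\circ,A^\circ]$ lies in~$Z_t$. If $U$ contains a hyperbolic element, then the unipotent case applies.

Otherwise, $U$ acts trivially on~$\Q[X^U]$. Then $A^\circ\leq Z_t$, and so $A^\circ\leq C^\circ$. The pointwise stabiliser~$R$ of~$\Sigma(A)$ is small and normalised by~$A$. By maximality, $R\leq A$. Since $\Sigma(A)\subset\Sigma(C^\circ)$, Lemma~\ref{lem:unip} gives $[C^\circ,C^\circ]\leq R$. Being connected, this commutator subgroup lies in~$A^\circ$. Hence, $C^\circ$ normalises~$A^\circ$. Now \eqref{eq:max} gives $C^\circ=A^\circ$, and then $C=A$.
\end{proof}

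\subsection{Flows with elliptic stabilisers}

\begin{cor}\label{cor:merge}
Suppose that a $G$-set with small stabilisers admits a flow. Then there are an admissible $G$-set~$\Delta$, a flow $(\varphi,c)$ on it, and a finite union of orbits $X\subset\Delta^2$ such that $c$ takes values in~$\Q X$ and all stabilisers of~$X$ are elliptic.
\end{cor}
\begin{proof}
Replacing stabilisers by their closures, we obtain a flow on an admissible set. As $G$ is finitely generated, $c$ is supported on a finite union of orbits~$X$. Among all such data, choose one for which $X$ has the fewest orbits. Pairs~$(x,x)$ have zero boundary and can be deleted from any flow. So $X$ misses the diagonal.

Suppose that $G_x\cap G_y$ is not elliptic for some $(x,y)\in X$. By Proposition~\ref{prop:key}, it contains a hyperbolic element. If $y\notin Gx$, let $A$ be the closure of $\langle G_x,G_y\rangle$. If $y=gx$, let $A$ be the closure of $\langle G_x,g\rangle$. By the same proposition, $A$ is small.

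There is a $G$-map $Gx\cup Gy\to G/A$ that identifies $x$ and~$y$. Extend it by the identity on the other orbits, push the flow forward, and delete the diagonal. This reduces the number of orbits, a contradiction.
\end{proof}

\section{From commensurated sets to trees}\label{sec:trees}

We now construct trees. The corners below go back to Kropholler~\cite{Kropholler}, the use of rank to Dunwoody and Roller~\cite{DRo}, and the passage through cube complexes to Niblo~\cite{Niblo}. Related statements without a rank assumption are claimed in Dunwoody's preprint~\cite{D14}, which we do not use.

Let $H\leq G$ and let $X$ be an $H$-set. Let $V$ be an $H$-invariant equivalence class of subsets of~$X$, where sets are equivalent if their symmetric difference is finite. In this section, a subgroup is \emph{elliptic} if it fixes an element of~$V$; by taking unions, a finite orbit suffices. Ellipticity \emph{on} an invariant subset~$Y$ refers to the class $\{S\cap Y\mid S\in V\}$.

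\begin{defi}
The group~$H$ is \emph{of finite type} if it acts on a connected graph with finitely many orbits of edges and elliptic vertex stabilisers. An $H$-tree is \emph{adapted} if every elliptic subgroup fixes a vertex and every edge stabiliser has a finite orbit in~$X$.
\end{defi}

\begin{prop}\label{prop:tree}
Let $H$ be of finite type. Let $X$ be admissible, with elliptic stabilisers of rank at most~$r$. Then there is an adapted $H$-tree with elliptic vertex stabilisers.
\end{prop}

We need a refinement lemma and the structure tree theorem.

\begin{lemma}\label{lem:refine}
In this situation, let $T$ be an adapted tree. Then every vertex stabiliser~$H_w$ is of finite type. If the conclusion of Proposition~\ref{prop:tree} holds for all~$H_w$, then it holds for~$H$.
\end{lemma}
\begin{proof}
Edge stabilisers of~$T$ are virtually contained in stabilisers of~$X$, so they are elliptic. Let $\Theta$ be a graph witnessing that $H$ is of finite type. After subdividing~$\Theta$, there is an equivariant simplicial map $\Theta\to T$.

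For each component of $T\setminus\{w\}$, identify all vertices of~$\Theta$ over it and delete the edges between them. The result is a connected $H_w$-graph. Its edges are those with an endpoint over~$w$, and they form finitely many $H_w$-orbits. Its vertex stabilisers fix a vertex of~$\Theta$ or an edge of~$T$, so they are elliptic.

For the second claim, equivariantly replace each vertex~$w$ by the tree for~$H_w$. Attach each incident edge at a vertex fixed by its stabiliser.
\end{proof}

\begin{thm}[{\cite[Theorems~II.1.5 and~II.2.20]{DD}}]\label{thm:DD}
Let a group act on a connected graph~$C$ and let $n\geq1$. Then it acts on a tree~$T$ with an equivariant map $\nu\colon C^0\to T^0$ such that:
\begin{enumerate}
\item The preimage of each half-tree is a non-empty proper subset with finitely many boundary edges.
\item Each subset of~$C^0$ with at most $n$ boundary edges is a finite Boolean combination of these preimages.
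\end{enumerate}
\end{thm}

\begin{proof}[Proof of Proposition~\ref{prop:tree}]
We use induction on~$r$, for all~$H$ simultaneously. For $r=-1$, the set~$X$ is empty and we take a point. Let $r\geq0$. As the stabilisers are elliptic, there is an equivariant map $\sigma\colon X\to V$.

\emph{Step~1: Corners.} For $S\in V$, let
\[ \kappa(S)=\bigl\{(x,y)\in X^2\bigm| x\in S\sd\sigma(y),\ y\in S\sd\sigma(x)\bigr\}. \]
For $S,S'\in V$, the set $\kappa(S)\sd\kappa(S')$ is finite. Indeed, one coordinate of such a pair, say~$x$, lies in $S\sd S'$. The other then lies in $(S\sd\sigma(x))\cup(S'\sd\sigma(x))$.

Let $X'\subset X^2$ consist of the pairs whose stabiliser has rank less than~$r$. Then $S\mapsto\kappa(S)\cap X'$ is an equivariant map from~$V$ to a class of subsets of~$X'$. So elliptic subgroups are elliptic for this class as well, and the induction hypothesis applies to it. The resulting tree is also adapted for~$X$. By Lemma~\ref{lem:refine}, it suffices to prove the conclusion for each of its vertex stabilisers~$P$. Such a group is of finite type and fixes a set~$K\subset X'$ in the new class.

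Let $z\in X$ with $\rk P_z=r$. The finite set $(\kappa(\sigma z)\cap X')\sd K$ is $P_z$-invariant, hence empty by~\eqref{eq:rank}. Thus,
\begin{equation}\label{eq:corner}
\kappa(\sigma z)\cap X'=K\qquad\text{whenever }\rk P_z=r.
\end{equation}

\emph{Step~2: A cube complex.} Let $\Theta$ witness that $P$ is of finite type, and choose a $P$-map $\sigma\colon\Theta^0\to V$. Let $X_0$ consist of the points that lie in all or in none of the sets in~$\sigma(\Theta^0)$. Then $P$ is elliptic on~$X_0$, and $X\setminus X_0$ has finitely many $P$-orbits. Put
\[ \Xi=\{x\in X\setminus X_0\mid\rk P_x=r\}. \]
We will construct an adapted $P$-tree whose vertex stabilisers are elliptic on~$\Xi$. This suffices: the induction hypothesis applies to these stabilisers acting on $X\setminus(X_0\cup\Xi)$, and Lemma~\ref{lem:refine} completes the proof.

We may assume that $\Xi\neq\emptyset$. Adding finitely many orbits of vertices and edges, we arrange that $\Xi\subset\Theta^0$, compatibly with~$\sigma$. Each $x\in\Xi$ partitions~$\Xi$ into $\{z\in\Xi\mid x\in\sigma z\}$ and its complement. The non-trivial partitions are the \emph{walls}. Two points are separated by only finitely many~$x$. In particular, each wall comes from only finitely many~$x$.

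Suppose that the walls of $x$ and~$y$ cross, i.e., all four intersections of their sides are non-empty. Then $(x,y)\in\kappa(\sigma z)\setminus\kappa(\sigma x)$ for some $z\in\Xi$. This has two consequences.
\begin{itemize}
\item The pair lies in $\kappa(\sigma a)\sd\kappa(\sigma b)$ for some edge~$ab$ of~$\Theta$. So there are only finitely many $P$-orbits of such pairs.
\item By~\eqref{eq:corner}, the pair is not in~$X'$. So $H_xy$ is finite, by~\eqref{eq:rank}.
\end{itemize}
Hence, there is an~$m$ such that every wall crosses at most $m$ walls.

Let $C$ be the CAT(0) cube complex dual to these walls~\cite{CN}. Its hyperplanes correspond to the walls. It is finite-dimensional, and each hyperplane meets at most $2^m$ edges. A vertex~$u$ selects a side of each wall; for a trivial partition, let it select~$\Xi$. Let $S(u)$ be the set of $x\in\Xi$ for which $u$ selects $\{z\mid x\in\sigma z\}$. Then $u\mapsto S(u)$ is an equivariant map to $\{S\cap\Xi\mid S\in V\}$, and the edge distance from $u$ to~$u'$ is at most $|S(u)\sd S(u')|$.

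Apply Theorem~\ref{thm:DD} to the $1$-skeleton of~$C$ with $n=2^m$. The resulting $P$-tree~$T$ is adapted. Indeed, an elliptic subgroup has bounded orbits in~$C$, so it preserves a cube and therefore fixes a vertex of~$T$. An edge stabiliser preserves a finite non-empty set of walls, so it has a finite orbit in~$\Xi$.

\emph{Step~3: Vertex stabilisers.} We show that each~$P_w$ is elliptic on~$\Xi$. If $T$ is a point, then so is~$C$, and we are done. If $w$ has finite positive valence, then $P_w$ virtually fixes an edge and is elliptic.

Let $w$ have infinite valence. We call the components of $T\setminus\{w\}$ \emph{branches}. For $x\in\Xi$, let $\chi_x$ be the indicator function of $\{u\in C^0\mid x\in S(u)\}$. By Theorem~\ref{thm:DD}, it is the pullback of a function on~$T^0$ that jumps along only finitely many edges. So $\chi_x$ has the same constant value over all but finitely many branches. Let $S_w$ be the set of~$x$ for which this value is~$1$. It is $P_w$-invariant. It remains to show that $S_w\sd S(u)$ is finite for some~$u$.

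Call an edge at~$w$ \emph{exceptional} for~$x$ if $\chi_x$ takes the other value somewhere over its branch. Let $E(x)$ be the set of exceptional edges at all those vertices of infinite valence that have at least two exceptional edges. Each such vertex lies between two of the finitely many jumps. So $E(x)$ is finite, and it depends equivariantly on~$x$.

Each edge~$e$ lies in only finitely many~$E(x)$. Indeed, these~$x$ form finitely many $P_e$-orbits. For each of them, $P_e\cap P_x$ has finite index in~$P_x$ and thus rank~$r$. Since $P_e$ is small of rank at most~$r$, these orbits are finite by~\eqref{eq:rank}.

Finally, choose $u,u'\in C^0$ over distinct branches at~$w$, with initial edges $e,e'$. If $x\in S_w\sd S(u)$, then $e$ is exceptional for~$x$. Either $e'$ is exceptional too, and $e\in E(x)$, or it is not, and $x\in S(u)\sd S(u')$. Both cases leave only finitely many~$x$.
\end{proof}

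\section{Small amenable category and monotonicity}\label{sec:proofs}

We now combine the previous sections.

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
We use setting~(P) for the first part and setting~(L) for the second. In both cases, the stabilisers are small. By Lemma~\ref{lem:flow}, we may take $\Delta$, $(\varphi,c)$, and~$X$ as in Corollary~\ref{cor:merge}.

Choose $m\geq1$ such that $mc$ is integral. Let $G$ act on $X\times\Z$ by
\[ g(x,n)=\bigl(gx,\ n+m\,c(g)(gx)\bigr). \]
The sets $S_v=\{(x,n)\mid n<m\,v(x)\}$ with $v\in\Q X$ lie in one class~$V$, and $gS_v=S_{g*v}$. Conversely, counting the points of $S\sd S_0$ over each~$x$ with signs, and dividing by~$m$, gives an equivariant map $V\to\Q X$. So the two notions of ellipticity agree.

As $G_x$ is elliptic, $c(g)(x)=0$ for $g\in G_x$. Thus, the stabiliser of~$(x,n)$ is~$G_x$. A Cayley graph shows that $G$ is of finite type. Proposition~\ref{prop:tree} now gives a $G$-tree with elliptic vertex stabilisers.

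Let $A$ be such a stabiliser, fixing $v\in\Q X$. Applying~$\partial$ to $av+c(a)=v$ shows that $\varphi+\partial v\in\Q\Delta$ is $A$-invariant. This vector has augmentation~$1$. Hence, $A$ has a finite orbit in~$\Delta$ and is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
The equivalence of (a) and~(b) is~\cite[Theorem~3]{CLM}. Clearly, (a) implies~(e). For (e)$\Rightarrow$(c), take a manifold~$N$ with fundamental group~$\Gamma$ and let $M$ be the corresponding finite covering.

If (c) holds, then $\pi_1(M)$ is a graph of amenable groups. So Proposition~\ref{prop:degree} gives~(d).

Assume~(d). If $\Gamma$ is linear in characteristic~$0$, then Theorem~\ref{thm:tree}(2) gives~(a). Otherwise, by Lemmas~\ref{lem:flow} and~\ref{lem:fg}, we may assume that the stabilisers are finitely generated. They are then virtually polycyclic, and Theorem~\ref{thm:tree}(1) applies.
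\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
\emph{Ad~1.} Quotients of virtually polycyclic groups are virtually polycyclic. So we can combine Proposition~\ref{prop:degree} with Theorem~\ref{thm:tree}(1).

\emph{Ad~2.} This is trivial if $\pi_1(N)$ is amenable. Otherwise, it is the implication (c)$\Rightarrow$(a) of Theorem~\ref{thm:small}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
There is an $n$-manifold~$N$ with $\pi_1(N)\cong\Gamma$ and $\amcat N\leq3$~\cite[Theorem~3]{CLM}. So it suffices to prove the last statement. Let $M\geq N$. If $\amcat M=1$, then $\pi_1(N)$ is amenable, because the image of~$\pi_1(M)$ has finite index. If $\amcat M=2$, then $\amcat N\leq2$ by Theorem~\ref{thm:dom}. If $\amcat M\geq3$, there is nothing to prove.
\end{proof}

\section{Examples beyond the tame case}\label{sec:examples}

Both parts of Theorem~\ref{thm:limits} come from one construction. Let a group~$Q$ act without inversions on a connected graph~$L$. Lifting to the universal covering tree gives an extension $1\to K\to H\to Q\to1$ with $K=\pi_1(L)$. Put
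\[ G=H/[K,K]\qquad\text{and}\qquad A=K/[K,K]=H_1(L;\Z). \]

\begin{lemma}\label{lem:FA}
If $Q$ has property~FA and is not $F_2$-free, then $G$ is not a graph of $F_2$-free groups.
\end{lemma}
\begin{proof}
Let $G$ act on a tree with $F_2$-free vertex stabilisers. If $A$ fixes a vertex, then $Q=G/A$ acts on the fixed tree of~$A$, so $G$ fixes a vertex. Otherwise, the abelian group~$A$ has a unique invariant line or a unique fixed end, and $G$ preserves it.

In all cases, a subgroup of index at most~$2$ fixes a vertex or an end. Its commutator subgroup is a directed union of subgroups of vertex stabilisers. So $G$, and hence~$Q$, is $F_2$-free, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
\emph{Ad~1.} Let $Q=\operatorname{SL}_3(\Z)$, which has property~FA~\cite{Serre}, and let $L$ be a Cayley graph for a finite generating set. Then $H$ is free of finite rank, and $G$ acts on $\Delta=L^0$ with stabilisers~$A$. Sending a word in~$H$ to the chain that it traces in~$L$ defines a flow for~$H$. This cocycle vanishes on~$[K,K]$ and so descends to~$G$. Now apply Lemmas~\ref{lem:flow} and~\ref{lem:FA}.

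\emph{Ad~2.} Let $Q$ be Thompson's circle group, acting on the dyadic points of the circle. It is transitive on cyclically ordered $j$-tuples, with stabilisers~$F^j$, and $F$ is finitely presented and $F_2$-free~\cite{CFP}. Moreover, $Q$ contains $\operatorname{PSL}_2(\Z)$ and has property~FA~\cite{Farley}. Let $L$ have the dyadic points as vertices and one edge for each ordered pair of distinct points. Then Lemma~\ref{lem:FA} applies to~$G$.

The group $\widehat G=A\rtimes H$ acts on the universal covering of~$L$, transitively on vertices and on edges. So it is an HNN extension of the $F_2$-free group $A\rtimes Q_x$ over $A\rtimes(Q_x\cap Q_y)$.

The edges starting at~$x$ form a $Q_x$-invariant spanning tree. Hence, $A$ is the permutation $Q_x$-module on the set~$E$ of remaining edges. A wreath product $\Z\wr_EQ_x$ is finitely presented if $Q_x$ is finitely presented, the stabilisers of~$E$ are finitely generated, and $E^2$ has finitely many orbits~\cite[Theorem~1.1]{C06}. These conditions hold here. The edge group is finitely generated, because $Q_x\cap Q_y\cong F^2$ has finitely many orbits on~$E$. So $\widehat G$ is finitely presented.

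Define $p\colon\widehat G\to G$ by $p(a,h)=a\bar h$. Its kernel is $K'=\{(-\bar k,k)\mid k\in K\}$, and $[K',K']=[K,K]\leq H$. The group~$K$ is normally generated in~$H$ by loops of length at most~$3$, which form finitely many $Q$-orbits. So $K'$ is finitely normally generated, and $G$ has a finite presentation $\langle s_i\mid r_j\rangle$. Lift the generators to elements $\hat s_i\in H$. Then
\[ r_j(\hat s)=\prod_{l=1}^{g_j}[u_{jl},v_{jl}]\qquad\text{with }u_{jl},v_{jl}\in K'. \]

Take a connected sum of copies of $S^1\times S^{n-1}$, one for each~$s_i$. Remove tubular neighbourhoods of disjoint circles representing the~$r_j$. Gluing in copies of $D^2\times S^{n-2}$ gives a manifold~$N$ with $\pi_1(N)=G$. Gluing in $\Sigma_j\times S^{n-2}$ instead, where $\Sigma_j$ has genus~$g_j$ and one boundary circle, gives a manifold~$M_1$.

Pinching the handles gives a degree-one map $f\colon M_1\to N$. The displayed equations define a homomorphism $\psi\colon\pi_1(M_1)\to\widehat G$ with $p\psi=\pi_1(f)$. By adding summands $S^1\times S^{n-1}$, mapped to suitable loops in~$N$, we make $\psi$ surjective while keeping this identity and the degree.

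The kernel of~$\psi$ is then normally generated by finitely many embedded circles, whose images in~$N$ are null-homotopic. Surgery on them gives a manifold~$M$ with $\pi_1(M)\cong\widehat G$. As $f$ extends over the trace of the surgery, there is a degree-one map $M\to N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CFP} J.~W. Cannon, W.~J. Floyd, W.~R. Parry. Introductory notes on Richard Thompson's groups. \emph{Enseign. Math.} 42, 1996.

\bibitem{CCN} P.~Capovilla, A.~Casali, C.~Neofytidis. On the monotonicity of amenable category for geometric 4-manifolds and their connected sums. arXiv:2611.11247.

\bibitem{CLM} P.~Capovilla, C.~L\"oh, M.~Moraschini. Amenable category and complexity. \emph{Algebr. Geom. Topol.} 22, 2022. arXiv:2012.00612.

\bibitem{CN} I.~Chatterji, G.~Niblo. From wall spaces to CAT(0) cube complexes. \emph{Internat. J. Algebra Comput.} 15, 2005.

\bibitem{C06} Y.~Cornulier. Finitely presented wreath products and double coset decompositions. \emph{Geom. Dedicata} 122, 2006.

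\bibitem{C13} Y.~Cornulier. Group actions with commensurated subsets, wallings and cubings. arXiv:1302.5982.

\bibitem{DD} W.~Dicks, M.~J. Dunwoody. \emph{Groups acting on graphs}. Cambridge University Press, 1989.

\bibitem{DR} A.~Dranishnikov, Yu.~Rudyak. On the Berstein--Svarc theorem in dimension~2. \emph{Math. Proc. Cambridge Philos. Soc.} 146, 2009.

\bibitem{D79} M.~J. Dunwoody. Accessibility and groups of cohomological dimension one. \emph{Proc. London Math. Soc.} 38, 1979.

\bibitem{D14} M.~J. Dunwoody. Almost invariant sets. arXiv:1409.6872.

\bibitem{DRo} M.~J. Dunwoody, M.~A. Roller. Splitting groups over polycyclic-by-finite subgroups. \emph{Bull. London Math. Soc.} 25, 1993.

\bibitem{EM} A.~Espinosa Baro, S.~Mescher. On open covers of aspherical spaces satisfying $\pi_1$-constraints and bounded Adamson cohomology. arXiv:2610.07932.

\bibitem{Farley} D.~Farley. A proof that Thompson's groups have infinitely many relative ends. \emph{J. Group Theory} 14, 2011.

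\bibitem{Houghton} C.~H. Houghton. The first cohomology of a group with permutation module coefficients. \emph{Arch. Math.} 31, 1978.

\bibitem{KL} S.-h. Kim, Y.~Lodha. A note on the proof of nonamenability of~$F$. arXiv:2610.18360.

\bibitem{Kropholler} P.~H. Kropholler. An analogue of the torus decomposition theorem for certain Poincar\'e duality groups. \emph{Proc. London Math. Soc.} 60, 1990.

\bibitem{Niblo} G.~Niblo. The singularity obstruction for group splittings. \emph{Topology Appl.} 119, 2002.

\bibitem{Serre} J.-P. Serre. \emph{Trees}. Springer, 1980.

\bibitem{Tits} J.~Tits. Free subgroups in linear groups. \emph{J. Algebra} 20, 1972.

\end{thebibliography}

\end{document}
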